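\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Decay for the Vlasov-Poisson and Vlasov-Yukawa Systems under Critical Smallness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan proved uniform energy bounds and sharp decay for the Vlasov-Poisson system in dimension $n\geq3$ and the Vlasov-Yukawa system in dimension $n\geq 2$, for data with $N\geq 2n$ derivatives small in $L^1_{x,v}$ ($N\geq 2n+3$ in the lowest dimension). We determine the exact range of integers $N$: his two theorems hold for $N\geq\max\{n,4\}$ and $N\geq3$ respectively, and fail by norm inflation for every smaller $N\geq1$. In dimension three we show that the energy need not be small at all. It suffices that a Kato norm of $\nabla_v^2f_0$ be small. This norm contains no spatial derivative, is invariant under both scalings of the Vlasov-Poisson system, and is bounded by $\|\nabla_x\nabla_v^2f_0\|_{L^1}$. In the other dimensions, for attractive forces, smallness of the corresponding invariant norm $\|\nabla_x^{n-2}\nabla_v^2f_0\|_{L^1}$ does not imply the dispersive estimate.
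\end{abstract}

\tableofcontents

\section{Introduction}

We consider, for $t\geq0$ and $x,v\in\R^n$, the equations
\begin{gather}
\partial_t f+v\cdot\nabla_xf+\mu\nabla_x\phi\cdot\nabla_vf=0,\qquad f(t=0)=f_0,\label{eq.vlasov}\\
\triangle\phi-m^2\phi=\rho(f):=\int_{\R^n}f\dd v.\label{eq.poisson}
\end{gather}
They form the Vlasov-Poisson (V-P) system if $m=0$ and the Vlasov-Yukawa (V-Y) system if $m=1$. The force is repulsive for $\mu=1$ and attractive for $\mu=-1$. The potential is $\phi=G_m*\rho(f)$, where $G_m$ is the Green's function of $\triangle-m^2$. We impose no sign on $f$. For $a,b>0$, the transformation
\begin{equation}\label{eq.scaling}
f\longmapsto a^2b^{n-2}f(at/b,ax,bv)
\end{equation}
sends solutions with parameter $m$ to solutions with parameter $am$. Thus V-P has two independent scalings.

Solutions of the free transport equation obey the dispersive estimate (see \cite{BD,CP})
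\begin{equation}\label{eq.free}
\rho(|f|)(t,x)\leq t^{-n}\|f_0\|_{L^1_xL^\infty_v},\qquad \|f_0\|_{L^1_xL^\infty_v}=\int\sup_v|f_0(x,v)|\dd x.
\end{equation}
Duan \cite{Duan} showed that this rate persists for \eqref{eq.vlasov}--\eqref{eq.poisson} when sufficiently many derivatives of $f_0$ are small in $L^1_{x,v}$. Our purpose is to find how much smallness is needed.

We use two ideas. First, we propagate mixed Lorentz norms along the characteristics, so that the energy estimates call on the Sobolev inequality only at $t=0$. Second, in dimension three, we integrate $\nabla_x^2\phi$ along each characteristic before taking any supremum. The particles which leave a given point and meet this characteristic have initial velocities on an almost straight curve, and two derivatives in $L^1(\R^3_v)$ control integrals over such curves.

\subsection{The Main Results}

We use the energies of \cite{Duan}. Let $\gamma$ be the family of vector fields
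$$\partial_{x^i},\qquad Z^i=t\partial_{x^i}+\partial_{v^i},\qquad x^i\partial_{x^j}-x^j\partial_{x^i}+v^i\partial_{v^j}-v^j\partial_{v^i},\qquad S=x\cdot\nabla_x+v\cdot\nabla_v,$$
and let $T_\phi$ be the transport operator in \eqref{eq.vlasov}. The modified vector field attached to $Z\in\gamma$, introduced in \cite{Smu}, is $Y=Z-\varphi\cdot\nabla_x$. Here $\varphi=0$ if $Z$ is a translation $\partial_{x^i}$, and otherwise
\begin{equation}\label{eq.varphi}
T_\phi\varphi=\mu t\nabla_x(Z\phi+c_Z\phi),\qquad \varphi(t=0)=0,
\end{equation}
with $c_S=-2$ and $c_Z=0$ for $Z\neq S$. We set
$$\cE_N[f]=\sum_{|\alpha|\leq N}\|Z^\alpha f\|_{L^1_{x,v}},\qquad \tE_N[f]=\sum_{|\alpha|\leq N}\|Y^\alpha f\|_{L^1_{x,v}}.$$
The two energies agree at $t=0$. In the first three theorems, solutions are understood in the class $C_tL^1\cap L^\infty_{t,\rm loc}W^{N,1}$.

\begin{theorem}[High Dimensional Case]\label{thm.high}
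Consider V-P with $n\geq4$ or V-Y with $n\geq3$, and let $N\geq\max\{n,4\}$. There is $\epsilon_0>0$ such that all data with $\cE_N[f_0]\leq\epsilon\leq\epsilon_0$ launch a unique global solution. It satisfies $\cE_N[f(t)]\leq2\epsilon$ for all $t\geq0$, and
\begin{equation}\label{eq.decay}
|\partial_x^\alpha\rho(f)|(t,x)\lesssim\frac{\epsilon}{(1+t+|x|)^{n+|\alpha|}}
\end{equation}
for $|\alpha|\leq N-n$.
\end{theorem}

\begin{theorem}[Low Dimensional Case]\label{thm.low}
Consider V-P with $n=3$ or V-Y with $n\in\{2,3\}$, and let $N\geq3$. There is $\epsilon_0>0$ such that all data with $\cE_N[f_0]\leq\epsilon\leq\epsilon_0$ launch a unique global solution. It satisfies $\tE_N[f(t)]\leq2\epsilon$ for all $t\geq0$, and \eqref{eq.decay} holds for $|\alpha|\leq N-3$.
\end{theorem}

In the physical dimension the energy may be large.

\begin{theorem}[Scale-Invariant Smallness]\label{thm.kato}
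Consider V-P or V-Y with $n=3$. There is an absolute constant $\epsilon_0>0$ with the following property. Suppose that $\cE_N[f_0]<\infty$ for some $N\geq3$, and that
\begin{equation}\label{eq.kato}
\cK[f_0]:=\sup_{x\in\R^3}\iint\frac{|\nabla_v^2f_0(y,v)|}{|x-y|}\dd y\dd v\leq\epsilon_0.
\end{equation}
Then there is a unique global solution, and
\begin{equation}\label{eq.disp}
\rho(|f|)(t,x)\leq 2\,t^{-3}\|f_0\|_{L^1_xL^\infty_v}\qquad\text{for all }t>0.
\end{equation}
Moreover, with a constant $C$ depending only on $N$ and an upper bound for $\cE_N[f_0]$,
$$\tE_N[f(t)]\leq C,\qquad |\partial_x^\alpha\rho(f)|(t,x)\leq\frac{C}{(1+t+|x|)^{3+|\alpha|}}\quad(|\alpha|\leq N-3).$$
\end{theorem}

Hardy's inequality gives $\cK[f_0]\lesssim\|\nabla_x\nabla_v^2f_0\|_{L^1}$. In dimension $n$, the only norm $\|\nabla_x^j\nabla_v^kf_0\|_{L^1}$ invariant under \eqref{eq.scaling} is the one with $(j,k)=(n-2,2)$. The last theorem shows that the ranges of $N$ above are exact, and that dimension three is exceptional.

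\begin{theorem}[Optimality]\label{thm.sharp}
Let $\epsilon>0$. In each of the following situations there is a non-negative, smooth, compactly supported solution on some interval $[0,t]$ with the stated properties.
\begin{enumerate}
\item[(i)] For either sign $\mu$, any system in Theorem \ref{thm.high} and $1\leq N<\max\{n,4\}$:
$$\cE_N[f_0]\leq\epsilon,\qquad\cE_N[f(t)]\geq\epsilon^{-1}.$$
The same holds with $\tE_N$, for any system in Theorem \ref{thm.low} and $1\leq N<3$.
\item[(ii)] For $\mu=-1$, and either $n\geq4$ (both systems) or $n=2$ (V-Y):
$$\|\nabla_x^{n-2}\nabla_v^2f_0\|_{L^1}\leq\epsilon,\qquad \|\rho(f)(t)\|_{L^\infty}>\epsilon^{-1}t^{-n}\|f_0\|_{L^1_xL^\infty_v}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The energy bounds of Theorems \ref{thm.high} and \ref{thm.low} are obtained in \cite{Duan} for $N\geq2n$ and $N\geq2n+3$. For the three dimensional V-P system we thus pass from nine derivatives to three. Our data may be unbounded. All the proofs remain valid if the rotations and $S$ are removed from $\gamma$ and $1+t+|x|$ is replaced by $1+t$. Then $\cE_N[f_0]$ is the unweighted $W^{N,1}$ norm.
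\end{remark}

\begin{remark}
The norm $\cK$ is invariant under \eqref{eq.scaling}, and also under $f_0(x,v)\mapsto f_0(x,v-u(x))$ for an arbitrary vector field $u$. For a local Maxwellian with density $\rho_0$, temperature $\vartheta$ and bulk velocity $u$, condition \eqref{eq.kato} says that
$$\sup_x\int\frac{\rho_0(y)}{\vartheta(y)|x-y|}\dd y$$
is small. The sizes of $u$ and of the derivatives of $\rho_0,\vartheta,u$ play no role, so strongly focusing data are allowed. So are superpositions of many clouds whose scales in $x$ and $v$ are unrelated, provided that their norms have a small sum.
\end{remark}

\begin{remark}
We do not decide whether Theorem \ref{thm.sharp}(ii) has an analogue for non-negative solutions with $\mu=1$. For $n=2$ we make no claim about \eqref{eq.decay} at order $|\alpha|=N-2$.
\end{remark}

\subsection{Previous Work}

Small solutions of V-P were first studied by Bardos and Degond \cite{BD}. Sharp decay of derivatives is due to Hwang, Rendall and Vel\'azquez \cite{HRV}, and the two dimensional V-Y system was treated by Choi, Ha and Lee \cite{CHL}. Smulevici \cite{Smu} introduced the vector fields used here, and Duan \cite{Duan} removed the weighted $L^p$ norms from his energies.

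Much of the later work concerns asymptotics. Modified scattering for V-P is studied in \cite{CK,IPWW,FOPW,BVR}, and Bigorgne \cite{Big} recently proved it without loss of regularity in weighted $W^{N,p}$ spaces, $p>3/2$. Iacobelli, Rossi and Widmayer \cite{IRW} proved scattering for V-Y when $\sqrt{f_0}$ is localized in $x$ and small in $W^{1,\infty}$ ($n\geq3$) or $H^3$ ($n=2$). Schaeffer \cite{Sch} showed that, for compactly supported data, the derivatives need not be small. Some of these results use fewer derivatives than ours, in exchange for higher integrability and weights or support conditions, and they are not contained in our theorems. Local well-posedness at low regularity is studied in \cite{JT,Ngu}. We know of no earlier decay theorem for V-P which requires smallness only of a norm invariant under both scalings. Theorem \ref{thm.kato} resembles the dispersive estimate of Rodnianski and Schlag \cite{RS} for Schr\"odinger operators on $\R^3$ whose potential has small Kato norm.

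Several of our tools are borrowed. The parametrization of characteristics by their two endpoints comes from \cite{BD,HRV}. The better behaviour of spatial derivatives, used in Lemma \ref{lm.hier}, is exploited in \cite{IPWW,IRW,BVR}, and the time variable $1/t$ is used in \cite{FOPW}. The operator $\cW$ of Section \ref{sec.kato} is a Wolff potential \cite{HW}, and the covering in Lemma \ref{lm.trace} is a form of Adams' inequality for Hausdorff content \cite{Ada}.

\subsection{Outline of the Paper}

Section \ref{sec.pre} contains the commutation formulae, the mixed norms and the reduction to smooth data. Theorems \ref{thm.high}, \ref{thm.low} and \ref{thm.kato} are proved in Sections \ref{sec.high}, \ref{sec.low} and \ref{sec.kato}. The counterexamples are constructed in Section \ref{sec.sharp}.

\section{Preliminaries}\label{sec.pre}

\subsection{Notations}

We write $z=(x,v)$, $\rho=\rho(f)$, $K=\mu\nabla G_m$ and $E=\mu\nabla_x\phi=K*\rho$. The characteristic flow $\Phi_t=(X,V)$ solves $\dot X=V$, $\dot V=E(t,X)$, $\Phi_0={\rm Id}$, and preserves Lebesgue measure. A \emph{smooth} solution is $C^\infty$ and compactly supported in $z$, locally uniformly in time. Balls are denoted by $\B(x,r)$ and Lorentz spaces by $L^{p,q}$. Unless stated otherwise, implicit constants depend only on $n$ and $N$.

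A multi-index $\alpha$ is a word in the alphabet $\gamma$. We write $\beta\subset\alpha$ if $\beta$ is obtained by deleting letters from $\alpha$. The number of letters of $\alpha$ which are not translations is denoted by $h(\alpha)$.

\subsection{Commutation Vector Fields}

Each $Z\in\gamma$ has the form
$$Z=\zeta(t,x)\cdot\nabla_x+(Lv+e')\cdot\nabla_v,\qquad \zeta=Lx+e+te',$$
with $e,e'\in\R^n$ and $L\in\mathfrak g:=\mathfrak{so}(n)\oplus\R I$. For a vector field $F(t,x)$ put $\cL_ZF=ZF-LF$, and let $\cL^\nu$ denote compositions of these operators. The components of $Z^\nu F$ are linear combinations of those of $\cL^\beta F$, $\beta\subset\nu$. Equation \eqref{eq.varphi} reads $T_\phi\varphi=t\cL_ZE$.

\begin{lemma}\label{lm.comm}
\begin{enumerate}
\item[(i)] We have $T_\phi Z^\alpha g=Z^\alpha T_\phi g-\sum\cL^\nu E\cdot\nabla_vZ^\beta g$. The sum is over the splittings of $\alpha$ into complementary subwords $\nu,\beta$ with $|\nu|\geq1$.
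\item[(ii)] $Z^\alpha\rho(g)$ is a linear combination of the $\rho(Z^\beta g)$, $\beta\subset\alpha$.
\item[(iii)] We have $\cL^\nu E=\sum_{\beta\subset\nu}K^{\nu\beta}*Z^\beta\rho$, where
$$|K^{\nu\beta}(x)|\lesssim\bar K(x):=|x|^{1-n}e^{-m|x|/2}.$$
The operators $u\mapsto\nabla(K^{\nu\beta}*u)$ are bounded on $L^{p,q}$ for $1<p<\infty$, $1\leq q\leq\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $Z$ commutes with $\partial_t+v\cdot\nabla_x$. The three formulae follow by iterating
\begin{gather*}
[Z,F\cdot\nabla_v]=\cL_ZF\cdot\nabla_v,\qquad Z\rho(g)=\rho(Zg)+(\tr L)\rho(g),\\
Z(K*u)=K*Zu+\big((Lx\cdot\nabla+\tr L)K\big)*u.
\end{gather*}
The heat kernel representation of $G_m$ gives
$$K(x)=c_n\mu\frac{x}{|x|^n}\int_0^\infty s^{\frac n2-1}e^{-s-\frac{m^2|x|^2}{4s}}\dd s.$$
Hence the bound by $\bar K$ survives any number of derivatives $Lx\cdot\nabla$. The symbol of $K^{\nu\beta}$ is a combination of derivatives $L^T\xi\cdot\nabla_\xi$ of $\xi/(m^2+|\xi|^2)$. Mikhlin's theorem and real interpolation give the last claim.
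\end{proof}

We also recall the following inequalities from \cite{Smu} and \cite[Section 2.3]{Duan}:
\begin{gather}
(1+t+|x|)^{|\alpha|}|\partial_x^\alpha u|\lesssim\sum_{|\beta|\leq|\alpha|}|Z^\beta u|\qquad\text{for }u=u(t,x),\label{eq.weights}\\
|\partial_x^\alpha\rho(g)|\lesssim(1+t+|x|)^{-n-|\alpha|}\cE_{n+|\alpha|}[g(t)].\label{eq.KS}
\end{gather}

\subsection{Estimates for the Characteristics}

Let $f$ be a smooth solution on $[0,T]$. Fix $\delta\in[0,1]$ and put $\tau=t+\delta$; inside a time integral, $\tau$ is evaluated at the variable of integration. We give the label $(y,w)$ to the characteristic which starts at $(y+\delta w,w)$, and regard $X$ and $V$ as functions of $(t,y,w)$. Write
$$g^\sharp(t,y,w)=g(t,X,V),\qquad \eta(T)=\sup_{y,w}\int_0^T\tau|\nabla E|^\sharp\dd t.$$
Then $\partial_tg^\sharp=(T_\phi g)^\sharp$. For a function $g$ of the labels, let $\Pi g$ be the density of the image of $g\dd y\dd w$ under $X(t,\cdot)$. In particular $\Pi g^\sharp=\rho(g)$.

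\begin{lemma}\label{lm.char}
There is $\eta_*=\eta_*(n)>0$ such that the following holds on $(0,T]$ if $\eta(T)\leq\eta_*$.
\begin{enumerate}
\item[(i)] If $\ddot u=(\nabla E)^\sharp u+F$ and $u(0)=\dot u(0)=0$, then $|u(t)|\leq2\tau\int_0^t|F|$.
\item[(ii)] We have $\partial_wX=\tau(I+\Theta)$ with $|\Theta|\leq2\eta(T)$ and $\det(I+\Theta)\geq1/2$. The map $w\mapsto X/\tau$ is a $2$-bi-Lipschitz diffeomorphism of $\R^n$.
\item[(iii)] If $w=\omega(t,y,x)$ is the solution of $X(t,y,w)=x$, then
\begin{equation}\label{eq.push}
\Pi g(x)=\int\Big(\frac{g}{\det\partial_wX}\Big)(y,\omega(t,y,x))\dd y.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Two integrations give $|u|/\tau\leq\int_0^t\tau|\nabla E|^\sharp\,(|u|/\tau)+\int_0^t|F|$, and (i) follows from Gronwall's lemma. For (ii), take $u=\partial_wX-\tau I$ and $F=\tau(\nabla E)^\sharp$. Part (iii) is a change of variables.
\end{proof}

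\subsection{Mixed Norms along the Flow}

Let $d=n-1$; for V-Y we also allow $d=n$. This number will be the decay rate of the force. Assume $d\geq2$ and $N\geq d+1$. For $1\leq k\leq N$ define
$$\frac1{q_k}=\frac dn\cdot\frac{k-1}{N-1},\qquad\frac1{p_k}=\frac1{q_k}+1-\frac dn.$$
If $d=n-1$, let $P_k=L^{p_k,1}(\R^n)$ and $Q_k=L^{q_k,\infty}(\R^n)$. If $d=n$, let $P_k=Q_k=L^{p_k}(\R^n)$. These are Banach spaces, with $Q_1=L^\infty$ and $P_N=L^1$. For functions of the labels, set
$$\|g\|_{[k]}=\int\|g(y,\cdot)\|_{P_k}\dd y,\qquad |g|_{[k]}=\sup_y\|g(y,\cdot)\|_{Q_k}.$$
For a function of $(t,x,v)$, these norms are by definition those of $g^\sharp(t)$. Thus $\|\cdot\|_{[N]}$ is the $L^1_{x,v}$ norm and $|\cdot|_{[1]}$ is the $L^\infty$ norm.

\begin{lemma}\label{lm.mixed}
Suppose that $\delta>0$ and $\eta(T)\leq\eta_*$. Then, on $[0,T]$,
\begin{gather}
\|ug\|_{[i+j-1]}\lesssim|u|_{[i]}\|g\|_{[j]},\qquad |ug|_{[i+j-1]}\lesssim|u|_{[i]}|g|_{[j]}\qquad(i+j-1\leq N),\label{eq.holder}\\
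|\bar K*\Pi g|_{[k]}\lesssim\tau^{-d}\|g\|_{[k]},\qquad |\cL^\nu E|_{[k]}\lesssim\tau^{-d}\sum_{\beta\subset\nu}\|Z^\beta f\|_{[k]},\label{eq.field}\\
\|Z^\alpha g(0)\|_{[k]}\lesssim\cE_N[g(0)]\qquad(|\alpha|\leq k).\label{eq.data}
\end{gather}
\end{lemma}

\begin{proof}
The first line is H\"older's inequality in Lorentz spaces. Let $\mathcal X$ be one of the spaces $P_k,Q_k$. Lemma \ref{lm.char} and Minkowski's inequality give, for $u=u(x)$,
\begin{equation}\label{eq.transfer}
\|u^\sharp(y,\cdot)\|_{\mathcal X}\approx\|u(\tau\,\cdot)\|_{\mathcal X},\qquad\|(\Pi g)(\tau\,\cdot)\|_{\mathcal X}\lesssim\tau^{-n}\|g\|_{L^1_y\mathcal X_w}.
\end{equation}
Moreover
\begin{equation}\label{eq.conv}
\|(\bar K*u)(\tau\,\cdot)\|_{Q_k}\lesssim\tau^{n-d}\|u(\tau\,\cdot)\|_{P_k}.
\end{equation}
For $d=n$ this holds because $\bar K\in L^1$. For $d=n-1$ it holds because convolution with $|x|^{1-n}\in L^{n/(n-1),\infty}$ maps $L^{p,1}$ to $L^{q,\infty}$ when $1\leq p\leq n$ and $1/q=1/p-1/n$ (see \cite{ON}; the endpoints are Minkowski's inequality and duality). With Lemma \ref{lm.comm} we obtain \eqref{eq.field}.

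Finally, $W^{j,1}(\R^n)\subset L^{p,1}$ for $j<n$ and $1\leq p\leq n/(n-j)$ (see \cite{Alv,ON}), and $W^{n,1}\subset L^1\cap L^\infty$. Since $N-1\geq d$,
$$1-\frac1{p_k}=\frac dn\cdot\frac{N-k}{N-1}\leq\frac{\min\{N-k,d\}}n.$$
Hence $W^{N-k,1}\subset P_k$. At $t=0$ we have $\partial_{w^i}=Z^i+\delta\partial_{x^i}$, which gives \eqref{eq.data}.
\end{proof}

\subsection{Reduction to Smooth Data}\label{sec.red}

\begin{lemma}\label{lm.local}
Let $n\geq2$, $m\geq0$ and $f_0\in C_c^\infty$. There is a unique maximal smooth solution, and it continues as long as its velocity support stays bounded. Suppose that it exists on $[0,T]$. Let $m_k\to m$ and $N\geq1$. Let $f_{0,k}\in C_c^\infty$ be bounded in $C^N$, supported in a fixed ball, and uniformly convergent to $f_0$. Then, for large $k$, the solutions $f_k$ with parameter $m_k$ exist on $[0,T]$ and have uniformly bounded supports. Moreover $f_k\to f$ uniformly and $E_k\to E$ in $C([0,T];C^N_{\rm loc})$.
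\end{lemma}

\begin{proof}
The first assertion is the classical local theory \cite{Hor,Gla}. It rests on the bounds $|\nabla^jK|\lesssim|x|^{1-n-j}$, which are uniform in $m$. It also bounds $\|f(t)\|_{C^N}$ in terms of $t$, $\|f_0\|_{C^N}$ and the size of the support on $[0,t]$.

Fix a large ball. While $f_k$ is supported in it, we have $|E_k-E|\lesssim\|f_k-f\|_{L^\infty}+o(1)$ there, because the kernels converge in $L^1_{\rm loc}$. Since $T_{\phi_k}(f_k-f)=(E-E_k)\cdot\nabla_vf$, Gronwall's lemma gives $\|f_k-f\|_{L^\infty}\to0$. The characteristics therefore converge, and the supports remain in the ball up to time $T$. Then $\rho(f_k)$ is bounded in $C^N$, so $E_k$ is bounded in $C^{N,1/2}$, and we conclude by interpolation.
\end{proof}

For $n=2$ smooth solutions are global, since $\|E\|_{L^\infty}\lesssim\|\rho\|_{L^1}^{1/2}\|\rho\|_{L^\infty}^{1/2}$ is at most linear in the radius of the velocity support.

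We shall prove Theorems \ref{thm.high}--\ref{thm.kato} for $f_0\in C_c^\infty$. The proofs also give, for every smooth solution of the linear equation $T_\phi g=0$,
\begin{equation}\label{eq.linear}
\cE_N[g(t)]\leq C(1+t)\cE_N[g(0)],
\end{equation}
where $C$ depends only on $n$, $N$ and an upper bound for $\cE_N[f_0]$. Let us explain why this is enough, after halving $\epsilon_0$.

By truncation and mollification, choose $f_{0,k}\in C_c^\infty$ with $\cE_N[f_{0,k}-f_0]\to0$. The data also converge in $L^1_xL^\infty_v$, and for $n=3$ in the norm $\cK$. Since $W^{n-1,1}\subset L^{n,1}$, a solution bounded in $W^{n,1}$ has a bounded Lipschitz force, and two such solutions satisfy
$$\frac{\rm d}{{\rm d}t}\|f-f'\|_{L^1}\lesssim\|\bar K*\rho(|\nabla_vf|)\|_{L^\infty}\|f-f'\|_{L^1}\lesssim\|f\|_{W^{n,1}}\|f-f'\|_{L^1}.$$
As $N\geq n$, this gives uniqueness, and the convergence of $f_k$ in $C([0,T];L^1)$ to a solution $f$.

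Fix $1<r<n/(n-1)$. The kernel $K$ is the sum of an arbitrarily small function in $L^r$ and a smooth function with bounded derivatives. As $\rho(f_k)$ is bounded in $W^{N,1}$ and converges in $L^1$, it follows that $E_k$ converges in $C_tW^{N,r}_{\rm loc}$. Thus $\nabla E_k$ converges boundedly and locally in measure. By the Gagliardo-Nirenberg inequality, its derivatives of order $j$ converge in $L^{r(N-1)/j}_{\rm loc}$ for $1\leq j\leq N-1$. These convergences are preserved by composition with the flows, which preserve measure and converge locally uniformly. Each derivative of the flow solves a linear equation with coefficient $\nabla E_k$, whose source is controlled by lower derivatives through H\"older's inequality. By induction, $D\Phi_{k,t}^{\pm1}$ and $\varphi_k$ converge locally in the same sense as $\nabla E_k$.

In particular $f_{0,l}\circ\Phi_{k,t}^{-1}$ converges in the norm $\cE_N$ for each fixed $l$. Applying \eqref{eq.linear} with $g(0)=f_{0,k}-f_{0,l}$, we obtain $\cE_N[f_k(t)-f(t)]\to0$. The function $Y^\alpha f$, expanded by the Leibniz rule, involves at most $N-1$ derivatives of $\varphi$. It is therefore the almost everywhere limit of a subsequence of $Y_k^\alpha f_k$. All the stated bounds now pass to the limit, the one for $\tE_N$ by Fatou's lemma. From now on, solutions are smooth.

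\section{The Higher Dimensional Cases}\label{sec.high}

We prove Theorem \ref{thm.high}. Take $\delta=1$. Let $d=n-1$ if $n\geq4$, and $d=3$ for V-Y with $n=3$. Then $d\geq3$ and $N\geq d+1$.

\subsection{Bootstrap Assumption}

Set $U_g(t)=\max\|Z^\alpha g(t)\|_{[k]}$, the maximum being over $1\leq k\leq N$ and $|\alpha|\leq k$. By \eqref{eq.data}, $U_f(0)\lesssim\epsilon$. We assume that
\begin{equation}\label{eq.boot.high}
\eta(T)\leq\eta_*,\qquad U_f\leq\epsilon^{1/2}\quad\text{on }[0,T].
\end{equation}

\subsection{Improving the Bootstrap Assumption}

Let $T_\phi g=0$ and $|\alpha|\leq k$. In Lemma \ref{lm.comm}(i) we have $|\beta|+1\leq k+1-|\nu|\leq N$. Since $\partial_{v^i}=Z^i-t\partial_{x^i}$, Lemma \ref{lm.mixed} gives
\begin{equation}\label{eq.bilinear}
\|T_\phi Z^\alpha g\|_{[k]}\lesssim\sum|\cL^\nu E|_{[|\nu|]}\,\|\nabla_vZ^\beta g\|_{[k+1-|\nu|]}\lesssim\tau^{1-d}U_fU_g.
\end{equation}
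Also $\tau\partial_{x^i}E=Z^iE+\partial_{x^i}E$. Therefore
\begin{equation}\label{eq.U}
U_g(t)\lesssim\cE_N[g(0)]+\int_0^t\tau^{1-d}U_fU_g,\qquad\eta(t)\lesssim\int_0^t\tau^{-d}U_f.
\end{equation}
These inequalities hold for $d=2$ as well. For $d\geq3$, Gronwall's lemma gives $U_g\lesssim\cE_N[g(0)]$, and in particular \eqref{eq.linear}. Taking $g=f$, we get $U_f+\eta(T)\lesssim\epsilon$, which improves \eqref{eq.boot.high}. The force is bounded by \eqref{eq.field}, so the solution is global. Finally, \eqref{eq.bilinear} with $k=N$ yields
$$\cE_N[f(t)]\leq\epsilon+C\epsilon^2\leq2\epsilon,$$
and \eqref{eq.decay} follows from \eqref{eq.KS}. This proves Theorem \ref{thm.high}.

\section{The Low Dimensional Cases}\label{sec.low}

In this section $n=3$, or $n=2$ and $m=1$. We take $d=2$, $N\geq3$ and $\sigma=1/(4N+2)$.

\subsection{Bootstrap Assumptions}

With Section \ref{sec.kato} in mind, we allow large constants. Assume that, for some $\delta\in(0,1]$ and $M\geq\cE_N[f_0]$, we have on $[0,T]$
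\begin{equation}\label{eq.H}
\eta(T)\leq\eta_*,\qquad|\cL^\nu E|_{[k]}\leq M\tau^{-2+\sigma h(\nu)}\quad(1\leq k\leq N,\ |\nu|\leq k).
\end{equation}
In this section implicit constants may also depend on $\delta$ and on an upper bound for $M$.

\subsection{Estimates for \texorpdfstring{$Z^\alpha f$, $Z^\alpha\varphi$ and $Y^\alpha f$}{the Commuted Quantities}}

\begin{lemma}\label{lm.hier}
Assume \eqref{eq.H}, and let $T_\phi g=0$ and $1\leq k\leq N$. Then
$$\|Z^\alpha g\|_{[k]}\lesssim\cE_N[g(0)]\,\tau^{\sigma h(\alpha)}\quad(|\alpha|\leq k),\qquad|Z^\alpha\varphi|_{[k]}\lesssim M\tau^{\sigma(h(\alpha)+1)}\quad(|\alpha|\leq k-1).$$
In particular \eqref{eq.linear} holds.
\end{lemma}

\begin{proof}
For a constant $\Lambda\geq1$ to be chosen, let $U(t)$ be the supremum on $[0,t]$ of all the quantities $(\Lambda\tau^\sigma)^{-h(\alpha)}\|Z^\alpha g\|_{[k]}$ with $|\alpha|\leq k$. Fix $\alpha$ and write $h=h(\alpha)$. The terms of $T_\phi Z^\alpha g$ have the form
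$$(\cL^\nu E)^i\,Z^iZ^\beta g\qquad\text{or}\qquad t(\cL^\nu E)^i\,\partial_{x^i}Z^\beta g,\qquad h(\nu)+h(\beta)=h.$$
We estimate their $\|\cdot\|_{[k]}$ norms as in \eqref{eq.bilinear}. A term of the first type is bounded by
$$CM\Lambda\tau^{-2+\sigma}(\Lambda\tau^\sigma)^hU.$$
So is a term of the second type with $h(\nu)=0$, because then $t\cL^\nu E=\cL^{\nu'}E$ with $|\nu'|=|\nu|$ and $h(\nu')=1$. In the remaining terms $h(\beta)\leq h-1$. They are bounded by $CM\Lambda^{-1}\tau^{-1}(\Lambda\tau^\sigma)^hU$, and they occur only if $h\geq1$. In that case $\int_0^t\tau^{-1+\sigma h}\leq\tau^{\sigma h}/\sigma$. Hence
$$U(t)\leq C\cE_N[g(0)]+\frac{CM}{\sigma\Lambda}U(t)+CM\Lambda\int_0^t\tau^{-2+\sigma}U,$$
with $C$ independent of $\Lambda$. Take $\Lambda=1+2CM/\sigma$ and apply Gronwall's lemma.

For $\varphi$ we repeat the argument with $\tau^{-\sigma}(\Lambda\tau^\sigma)^{-h(\alpha)}|Z^\alpha\varphi|_{[k]}$, $|\alpha|\leq k-1$, using the second inequality in \eqref{eq.holder}. The initial values vanish. The additional source $tZ^\alpha\cL_ZE$ has norm $\lesssim M\tau^{-1+\sigma(h+1)}$, so it contributes $CM$ to $U$. To ensure that $U$ is finite, we first restrict the labels to a ball, and then let its radius tend to infinity.
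\end{proof}

\begin{proposition}\label{pr.energy}
If \eqref{eq.H} holds, then $\tE_N[f(t)]\leq(1+CM)\cE_N[f_0]$ on $[0,T]$.
\end{proposition}

\begin{proof}
With summation over repeated indices, we have
$$[T_\phi,\partial_{x^j}]=-(\partial_{x^j}E^i)Z^i+(Z^jE^i)\partial_{x^i}.$$
For the other modified fields, \eqref{eq.varphi} gives
$$[T_\phi,Y]=-(\cL_ZE)^iZ^i-\varphi^j[T_\phi,\partial_{x^j}].$$
So every $[T_\phi,Y]$ is a linear combination of operators $FZ'$ and $\varphi FZ'$, where $Z'\in\gamma$ and $F$ is a component of some $\cL_ZE$. Expanding each $Y$, we find that $T_\phi Y^\alpha f$ is a linear combination of terms
$$(Z^{\alpha_1}\varphi_1)\cdots(Z^{\alpha_r}\varphi_r)\,(Z^\nu F)\,Z^\beta f,$$
where $r\leq N$, $|\beta|\geq1$, and $j:=|\alpha_1|+\dots+|\alpha_r|+|\nu|\leq N-|\beta|$. Measure $Z^{\alpha_l}\varphi_l$ in $|\cdot|_{[|\alpha_l|+1]}$, $Z^\nu F$ in $|\cdot|_{[|\nu|+1]}$, and $Z^\beta f$ in $\|\cdot\|_{[N-j]}$. By \eqref{eq.holder}, \eqref{eq.H} and Lemma \ref{lm.hier},
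$$\|T_\phi Y^\alpha f\|_{L^1}\lesssim M\cE_N[f_0]\,\tau^{-2+(2N+1)\sigma}=M\cE_N[f_0]\,\tau^{-3/2},$$
which is integrable in time.
\end{proof}

\subsection{Klainerman-Sobolev Inequality along the Flow}

The inequality for modified fields in \cite{Smu} needs pointwise bounds on derivatives of $\varphi$, which we lack when $N=3$. We argue directly on the labels. Let $Z_0$ be the field $Z$ at $t=0$, expressed in the labels, and put
$$\theta_Z=\tau^{-1}\big(Z_0X-\zeta(t,X)\big),\qquad b_Z=(I+\Theta)^{-1}\theta_Z.$$
The columns of $\Theta$ are $\theta_{Z^i}+\delta\theta_{\partial_{x^i}}$. For $u=u(t,x)$, the chain rule gives
\begin{equation}\label{eq.chain}
Z_0u^\sharp-(Zu)^\sharp=\theta_Z\cdot(\tau\nabla u)^\sharp=b_Z\cdot\nabla_wu^\sharp.
\end{equation}
The function $\tau\theta_Z$ has zero Cauchy data and solves
\begin{equation}\label{eq.theta}
\partial_t^2(\tau\theta_Z)=(\nabla E)^\sharp\tau\theta_Z+(\cL_ZE)^\sharp.
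\end{equation}
By a \emph{monomial of order $j$} we mean a product of entries of $(I+\Theta)^{-1}$ and of components of $Z_0^{\alpha_l}\theta_{Z_l}$, with $\sum|\alpha_l|=j$. The number of factors will always be bounded in terms of $N$.

\begin{lemma}\label{lm.lag}
Suppose that $\eta(T)\leq\eta_*$.
\begin{enumerate}
\item[(i)] We have $|\theta_Z|\leq2\int_0^t|\cL_ZE|^\sharp$. For $|\alpha|\geq1$, $|Z_0^\alpha\theta_Z|$ is bounded by a sum of integrals $C\int_0^t|\cL^\nu E|^\sharp|\fm|$, where $\fm$ is a monomial of order $j\leq|\alpha|-1$ and $|\nu|\leq|\alpha|+1-j$.
\item[(ii)] For $g\in C_c^\infty$,
\begin{equation}\label{eq.ZPi}
Z\Pi g-\Pi\big((Z_0+\tr L)g\big)=-\Pi\big(\nabla_w\cdot(b_Zg)\big)=-\tau\nabla_x\cdot\Pi(\theta_Zg).
\end{equation}
Consequently $Z^\alpha\Pi g$ is a linear combination of terms $\Pi(\fm Z_0^\beta g)$, where $\fm$ is a monomial of order at most $|\alpha|-|\beta|$.
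\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply $Z_0^\alpha$ to \eqref{eq.theta}. Expand by \eqref{eq.chain}, using $\tau\partial_{x^i}u=Z^iu+\delta\partial_{x^i}u$. Apart from $(\nabla E)^\sharp\tau Z_0^\alpha\theta_Z$, every term has at least one of the new derivatives on the force. Now use Lemma \ref{lm.char}(i).

For \eqref{eq.ZPi}, integrate \eqref{eq.chain} against $g$, with $u$ a test function. The divergences of $\zeta$ and $Z_0$ are $\tr L$ and $2\tr L$, which gives the identity. The last claim follows by iterating its first form, since $\partial_{w^i}$ is a linear combination of the fields $Z_0$.
\end{proof}

\begin{lemma}\label{lm.KS}
Suppose that $\eta(T)\leq\eta_*$ and $|\theta_Z|\leq M'$ for all $Z\in\gamma$. Then, for $g\in C_c^\infty$,
$$\Pi|g|(x)\leq C(M')(\tau+|x|)^{-n}\sum_{|\beta|\leq n}\|Z_0^\beta g\|_{L^1}.$$
\end{lemma}

\begin{proof}
By \eqref{eq.push} and $W^{n,1}\subset L^\infty$, the bound holds with $\tau^{-n}$ in place of $(\tau+|x|)^{-n}$. We may therefore assume that $R=|x|$ satisfies $(1+M')\tau\leq cR$, for a small constant $c=c(n)$. Choose $L_1,\dots,L_n\in\mathfrak g$ of norm one such that the vectors $L_jx/R$ form an orthonormal basis. For $s\in J=[0,c]^n$, let $O_s=e^{s_1L_1}\cdots e^{s_nL_n}$ act on both components of the label, which we denote here by $z$. The Sobolev inequality on $J$ gives
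$$|g(z)|\lesssim\sum_{|\beta|\leq n}\int_J|Z_0^\beta g|(O_sz)\dd s.$$
Hence, for a ball $\B$ centred at $x$ with radius at most $cR$,
\begin{equation}\label{eq.KSflow}
\int_\B\Pi|g|\lesssim\sum_{|\beta|\leq n}\int|Z_0^\beta g|(z)\,\big|\{s\in J:X(t,O_s^{-1}z)\in\B\}\big|\dd z.
\end{equation}
Fix $z$ and put $\Psi(s)=X(t,O_s^{-1}z)$. By the definition of $\theta_Z$, which is linear in $Z$,
$$\partial_{s_j}\Psi=-(L_j+O(c))\Psi+O(M'\tau).$$
If $\Psi$ takes a value in $\B$, this implies $\Psi=x+O(cR)$, and then $\partial_{s_j}\Psi=-L_jx+O(cR)$, throughout $J$. For small $c$, the map $\Psi$ is then injective with Jacobian at least $(R/2)^n$. The measure in \eqref{eq.KSflow} is thus $\lesssim R^{-n}|\B|$. Let $\B$ shrink to $x$.
\end{proof}

\begin{proposition}\label{pr.decay}
If \eqref{eq.H} holds, then $|\partial_x^\alpha\rho|\lesssim\cE_N[f_0](1+t+|x|)^{-n-|\alpha|}$ for $|\alpha|\leq N-3$.
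\end{proposition}

\begin{proof}
By Lemmas \ref{lm.hier} and \ref{lm.comm}(ii), $\|Z^\beta\rho\|_{L^1}\lesssim\tau^{1/4}$ for $|\beta|\leq N$. So $(Z^\beta\rho)(\tau\,\cdot)$ has norm $\lesssim\tau^{-n+1/4}$ in $W^{2,1}\subset P_1$ when $|\beta|\leq N-2$. By \eqref{eq.conv},
$$\|\cL^\nu E\|_{L^\infty}\lesssim\tau^{-7/4}\qquad(|\nu|\leq N-2).$$
Lemma \ref{lm.lag}(i) and induction show that $Z_0^\alpha\theta_Z$ is bounded for $|\alpha|\leq N-3$. For these $\alpha$, Lemma \ref{lm.lag}(ii) gives $|Z^\alpha\rho|\lesssim\sum_{|\beta|\leq|\alpha|}\Pi|Z_0^\beta f^\sharp|$. Since $f^\sharp$ is $f_0$ expressed in the labels, we conclude by Lemma \ref{lm.KS} and \eqref{eq.weights}.
\end{proof}

\subsection{Improving the Bootstrap Assumptions}

Let $\cE_N[f_0]\leq\epsilon$ and $\delta=1$. Suppose that $\eta(T)\leq\eta_*$ and that, on $[0,T]$,
$$\|Z^\alpha f\|_{[k]}\leq\epsilon^{1/2}\tau^{\sigma h(\alpha)}\qquad(1\leq k\leq N,\ |\alpha|\leq k).$$
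By \eqref{eq.field}, assumption \eqref{eq.H} holds with $M=C\epsilon^{1/2}\leq1$. Lemma \ref{lm.hier} then improves $\epsilon^{1/2}$ to $C\epsilon$. Hence \eqref{eq.H} holds with $M=C\epsilon$, and $\eta(T)\lesssim\epsilon\int_0^\infty\tau^{-2+\sigma}\lesssim\epsilon$. For small $\epsilon$ both assumptions are improved. The force is bounded, so the solution is global. Propositions \ref{pr.energy} and \ref{pr.decay} complete the proof of Theorem \ref{thm.low}.

\section{Scale-Invariant Smallness in Dimension Three}\label{sec.kato}

We now prove Theorem \ref{thm.kato}. In the first two subsections all constants are absolute and $\delta=0$, so the labels are the initial positions and velocities.

\subsection{A Trace Estimate on Curves}

For a function $u$ on $\R^3$, define
$$\cW u(x)=\int_0^\infty r^{-9/4}\|u\|_{L^{4/3}(\B(x,r))}\dd r.$$
This operator is monotone in $|u|$ and satisfies Minkowski's inequality. If $\Psi/t$ is a $2$-bi-Lipschitz bijection of $\R^3$, a change of variables gives
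\begin{equation}\label{eq.Wscale}
\cW(u\circ\Psi)\approx t^{-1}(\cW u)\circ\Psi.
\end{equation}

\begin{lemma}\label{lm.W}
At every point, $|\nabla E|\lesssim\cW(\nabla^2E)\lesssim\cW(\nabla\rho)$.
\end{lemma}

\begin{proof}
Write $\B_r=\B(x,r)$. Since $\nabla E$ vanishes at infinity, integration along rays and H\"older's inequality give
$$|\nabla E(x)|\lesssim\int\frac{|\nabla^2E(y)|}{|x-y|^2}\dd y=2\int_0^\infty r^{-3}\|\nabla^2E\|_{L^1(\B_r)}\dd r\lesssim\cW(\nabla^2E)(x).$$
The operator taking $\nabla\rho$ to $\nabla^2E$ is bounded on $L^{4/3}$, and its kernel is $O(|x-y|^{-3})$ off the diagonal. Splitting $\nabla\rho$ into its parts inside and outside $\B_{2r}$, we get
$$r^{-9/4}\|\nabla^2E\|_{L^{4/3}(\B_r)}\lesssim r^{-9/4}\|\nabla\rho\|_{L^{4/3}(\B_{2r})}+\int_r^\infty s^{-9/4}\|\nabla\rho\|_{L^{4/3}(\B_s)}\frac{{\rm d}s}s.$$
Integrate in $r$ and use Fubini's theorem.
\end{proof}

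\begin{lemma}\label{lm.trace}
Let $g\in C_c^\infty(\R^3)$, and let $H\geq0$ satisfy $\sup\cW H\leq1$. Let $\Gamma$ be a curve, defined on an interval, with $|\Gamma(s)-\Gamma(s')|\geq\ell|s-s'|$ for some $\ell>0$. Then
$$\int\cW\big(|\nabla g|+H|g|\big)(\Gamma(s))\dd s\lesssim\ell^{-1}\|\nabla^2g\|_{L^1}.$$
\end{lemma}

\begin{proof}
We first find balls $\B_i$ of radii $r_i$ and numbers $\lambda_i\geq0$ such that
\begin{equation}\label{eq.atoms}
|g|\leq\sum\lambda_i\mathbf 1_{\B_i},\qquad|\nabla g|\leq\sum\lambda_ir_i^{-1}\mathbf 1_{\B_i},\qquad\sum\lambda_ir_i\lesssim\|\nabla^2g\|_{L^1}.
\end{equation}
We use Gustin's boxing inequality \cite{Gus}: a smoothly bounded, bounded open set $\Omega\subset\R^3$ can be covered by balls with $\sum r_i^2\lesssim{\rm area}(\partial\Omega)$. Put $u=|\nabla g|$. By Sard's theorem and the coarea formula, there are regular values $c_j\in(2^{j-1},2^j)$ with $\sum_{j\in\mathbb Z}2^j\,{\rm area}\{u=c_j\}\lesssim\|\nabla^2g\|_{L^1}$. Covering the sets $\{u>c_j\}$, we obtain balls $\B_i'$ of radii $r_i'$ such that
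$$u\leq\sum a_i\mathbf 1_{\B_i'},\qquad\sum a_i(r_i')^2\lesssim\|\nabla^2g\|_{L^1}.$$
It follows that
$$|g|\lesssim|\cdot|^{-2}*u\lesssim\sum_i\sum_{l\geq0}4^{-l}a_ir_i'\mathbf 1_{2^l\B_i'}.$$
The concentric balls $2^l\B_i'$, with coefficients $C4^{-l}a_ir_i'$, satisfy \eqref{eq.atoms}.

Now let $\B=\B(c,r)$ and $a=(r^{-1}+H)\mathbf 1_\B$. We have $\cW a\lesssim1$ everywhere. The bound $\cW H(c)\leq1$ implies $\|a\|_{L^{4/3}}\lesssim r^{5/4}$. If $|w-c|\geq2r$, only radii larger than $|w-c|/2$ contribute to $\cW a(w)$. Therefore
$$\cW a(w)\lesssim(1+|w-c|/r)^{-5/4}.$$
The set $\{s:|\Gamma(s)-c|\leq R\}$ has measure at most $2R/\ell$. Since $5/4>1$, we get $\int\cW a(\Gamma(s))\dd s\lesssim r/\ell$. Summing over the balls in \eqref{eq.atoms} proves the lemma.
\end{proof}

\subsection{The Dispersive Estimate}

For free transport, a particle leaving $y$ meets the trajectory $y_0+tw_0$ at time $t=1/s$ exactly when its velocity is $w_0+s(y_0-y)$. The Hamiltonian structure makes this picture stable, uniformly in $y_0-y$.

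\begin{lemma}\label{lm.curve}
Suppose that $\eta(T)$ is sufficiently small. Fix $y,y_0,w_0$, and for $s=1/t\geq1/T$ put
$$\Gamma_y(s)=\omega\big(t,y,X(t,y_0,w_0)\big).$$
Then $|\Gamma_y(s)-\Gamma_y(s')|\geq\frac12|y_0-y|\,|s-s'|$.
\end{lemma}

\begin{proof}
Write $\eta=\eta(T)$, $A=\partial_yX$ and $B=\partial_wX$. Both matrices solve $\ddot u=(\nabla E)^\sharp u$, and $\nabla E$ is symmetric. Their Wronskians are therefore constant:
$$B^T\dot B=\dot B^TB,\qquad\dot B^TA-B^T\dot A=I.$$
Let $\mathcal V(t,y,x)=V(t,y,\omega(t,y,x))$ be the arrival velocity of the particle which goes from $y$ to $x$ in time $t$. Since $\partial_y\omega=-B^{-1}A$, these identities and Lemma \ref{lm.char} give
$$\partial_y\mathcal V=\dot A-\dot BB^{-1}A=-(B^T)^{-1}=-t^{-1}(I+O(\eta))$$
at every point. Now differentiate $X(t,y,\Gamma_y(1/t))=X(t,y_0,w_0)$ in $t$. With $x=X(t,y_0,w_0)$, we find
$$-t^{-2}B\,\Gamma_y'=\mathcal V(t,y_0,x)-\mathcal V(t,y,x)=-t^{-1}(I+O(\eta))(y_0-y).$$
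Hence $\Gamma_y'=(I+O(\eta))(y_0-y)$, and we integrate in $s$.
\end{proof}

Our bootstrap quantity is
$$\cN(T)=\sup_{y_0,w_0}\int_0^Tt\,\cW(\nabla\rho(t))\big(X(t,y_0,w_0)\big)\dd t.$$
It is continuous in $T$ and vanishes at $T=0$, because $\cW u\lesssim\|u\|_{L^\infty}+\|u\|_{L^{4/3}}$.

\begin{proposition}\label{pr.kato}
There are absolute constants $c_0,C_0>0$ such that $\cN(T)\leq c_0$ implies $\eta(T)\leq\eta_*/2$ and $\cN(T)\leq C_0\cK[f_0]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm.W}, $\eta(T)\lesssim\cN(T)$. So Lemmas \ref{lm.char} and \ref{lm.curve} apply if $c_0$ is small. Differentiating $\ddot X=E(t,X)$ twice in $w$ and using Lemma \ref{lm.char}(i), we obtain
$$|\partial_w^2X(t,y,w)|\lesssim tH_y(w),\qquad H_y(w):=\int_0^Ts^2|\nabla^2E|(s,X(s,y,w))\dd s.$$
By Minkowski's inequality, \eqref{eq.Wscale} and Lemma \ref{lm.W},
$$\cW H_y(w)\lesssim\int_0^Ts\,\cW(\nabla^2E(s))(X(s,y,w))\dd s\lesssim\cN(T).$$
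Thus $\cW H_y\leq1$ if $c_0$ is small. Differentiating \eqref{eq.push} gives
\begin{equation}\label{eq.gradrho}
|\nabla\rho(t,x)|\lesssim t^{-4}\int u_y(\omega(t,y,x))\dd y,\qquad u_y:=|\nabla_vf_0(y,\cdot)|+H_y|f_0(y,\cdot)|.
\end{equation}
By \eqref{eq.Wscale} again, $\cW(\nabla\rho(t))(x)\lesssim t^{-3}\int(\cW u_y)(\omega(t,y,x))\dd y$. We evaluate this on a characteristic and substitute $s=1/t$. Lemmas \ref{lm.trace} and \ref{lm.curve} yield
\begin{align*}
\int_0^Tt\,\cW(\nabla\rho(t))(X(t,y_0,w_0))\dd t&\lesssim\int\!\!\int_{1/T}^\infty(\cW u_y)(\Gamma_y(s))\dd s\dd y\\
&\lesssim\int\frac{\|\nabla_v^2f_0(y,\cdot)\|_{L^1}}{|y_0-y|}\dd y\leq\cK[f_0].\qedhere
\end{align*}
\end{proof}

If $C_0\epsilon_0<c_0$, continuity gives $\cN(T)<c_0$ throughout the lifespan. Then \eqref{eq.disp} follows from \eqref{eq.push}. As $\|\rho\|_{L^1}\leq\|f_0\|_{L^1}$, the force stays bounded, and the solution is global.

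\subsection{Estimates for Large Energies}

By Propositions \ref{pr.energy} and \ref{pr.decay}, it remains to prove \eqref{eq.H} for some $\delta$ and $M$. Here $d=2$, and constants may depend on $N$ and on an upper bound for $\cE_N[f_0]$. We show that
\begin{equation}\label{eq.Fk}
F_k(t):=\sum_{|\nu|\leq k}|\cL^\nu E|_{[k]}\lesssim\tau^{-2},\qquad1\leq k\leq N.
\end{equation}
At each step we derive an inequality which is linear in the new quantity.

\medskip\noindent{\bf Choice of $\delta$.}
Let $r(t)=\|\nabla\rho(t)\|_{L^{3,1}}$. Then $\|\nabla E\|_{L^\infty}+\|\nabla^2E\|_{L^{3,1}}\lesssim r$. By \eqref{eq.U} and continuity, $U_f\lesssim1$ on an interval $[0,t_0]$ with $t_0\gtrsim1$. Since $P_1=L^{3,1}$, we have $r\lesssim1$ there. For $t\geq t_0$ we use \eqref{eq.gradrho} with $T=t$. We have $\|H_y\|_{L^{3,1}}\lesssim\int_0^tsr(s)\dd s$, while $\cE_3[f_0]$ controls $f_0$ in $L^1_xL^\infty_v$ and $\nabla_vf_0$ in $L^1_xL^{3,1}_v$. Hence
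$$r(t)\lesssim(1+t)^{-3}\Big(1+\int_0^tsr(s)\dd s\Big),$$
and Gronwall's lemma gives
\begin{equation}\label{eq.lip}
\|\nabla E\|_{L^\infty}+\|\nabla^2E\|_{L^{3,1}}\lesssim(1+t)^{-3}.
\end{equation}
Passing from $\delta=0$ to $\delta>0$ therefore increases $\eta$ by $O(\delta)$. We fix $\delta\gtrsim1$ in $(0,1]$ such that $\eta(\infty)\leq\eta_*$.

\medskip\noindent{\bf Estimate for $F_1$.}
Let $r_1=\sum_{|\beta|\leq1}\|Z^\beta\rho\|_{L^{3,1}}$. By Lemma \ref{lm.comm}, $F_1+\|\nabla\cL_ZE\|_{L^{3,1}}\lesssim r_1$. For $u=u(x)$ we have $\|\nabla_wu^\sharp\|_{L^{3,1}_w}\lesssim\|\nabla u\|_{L^{3,1}}$. Applying Lemma \ref{lm.char}(i) to \eqref{eq.theta} and its $w$-derivative, and using \eqref{eq.lip}, we get
$$\|\theta_Z\|_{L^\infty}+\|\nabla_w\theta_Z\|_{L^\infty_yL^{3,1}_w}\lesssim\int_0^t\big(\|\cL_ZE\|_{L^\infty}+\|\nabla\cL_ZE\|_{L^{3,1}}\big)\lesssim\int_0^tr_1.$$
For $Z=\partial_{x^i}$ or $Z^i$ the middle expression is bounded, by \eqref{eq.lip}. So $\nabla_w\Theta$ is bounded in $L^\infty_yL^{3,1}_w$, and $b_Z$ obeys the same estimate as $\theta_Z$. The first form of \eqref{eq.ZPi}, together with \eqref{eq.transfer}, now gives $r_1\lesssim\tau^{-2}(1+\int_0^tr_1)$. Hence $F_1\lesssim r_1\lesssim\tau^{-2}$, and all the $\theta_Z$ are bounded.

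\medskip\noindent{\bf Estimate for $F_k$, $2\leq k\leq N$.}
Assume \eqref{eq.Fk} for the smaller indices, and put $I_k=1+\int_0^tF_k$. By Lemma \ref{lm.lag}(i), \eqref{eq.holder} and induction on $|\alpha|$, the norm $|Z_0^\alpha\theta_Z|_{[|\alpha|+1]}$ is $\lesssim1$ for $|\alpha|\leq k-2$, and $\lesssim I_k$ for $|\alpha|=k-1$. A monomial $\fm$ of order $j\leq k-1$ has at most one factor of the second kind, so
$$|\fm|_{[j+1]}\lesssim I_k.$$
Let $|\beta|\leq k$. In $Z^\beta\rho=Z^\beta\Pi f^\sharp$, use the second form of \eqref{eq.ZPi} for the innermost field. Commute the other fields past $\tau\nabla_x$, noting that $[Z,\partial_{x^i}]$ is a combination of translations, and apply to them the last assertion of Lemma \ref{lm.lag}. This gives
$$Z^\beta\rho=\Pi g+\tau\nabla_x\cdot\Pi g'.$$
Here $g$ and the components of $g'$ are combinations of terms $\fm Z_0^{\beta'}f^\sharp$ with $\fm$ of order $j\leq k-1$. In $g$ we have $|\beta'|\leq k-j$, and in $g'$ we have $|\beta'|\leq k-j-1$.

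In the first case $Z_0^{\beta'}f^\sharp$ is bounded in $L^1_yP_{k-j}$, by \eqref{eq.data}. In the second case the same holds for its $w$-gradient. It is then bounded in $L^1_yQ_{k-j}$, because $|u|\lesssim|\cdot|^{-2}*|\nabla u|$. By H\"older's inequality,
$$\|g\|_{L^1_yP_k}+\|g'\|_{L^1_yQ_k}\lesssim I_k.$$
Insert this decomposition in Lemma \ref{lm.comm}(iii). For $g$ use \eqref{eq.field}. For $g'$ use \eqref{eq.transfer} and the boundedness of $u\mapsto\nabla(K^{\nu\beta}*u)$ on $Q_k$, which holds since $3/2\leq q_k<\infty$. Both contributions are $\lesssim\tau^{-2}I_k$. Thus $F_k\lesssim\tau^{-2}(1+\int_0^tF_k)$, and Gronwall's lemma gives \eqref{eq.Fk}. This completes the proof of Theorem \ref{thm.kato}.

\section{Optimality of the Assumptions}\label{sec.sharp}

We write $g_\lambda(z)=\lambda^ng(\lambda z)$; this is \eqref{eq.scaling} with $a=b=\lambda$. For $\lambda\geq1$,
\begin{equation}\label{eq.lambda}
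\cE_N[(g_0)_\lambda]\leq\lambda^{N-n}\cE_N[g_0].
\end{equation}
The V-Y solution with data $(g_0)_\lambda$ is the rescaling of the solution with data $g_0$ and parameter $m=1/\lambda$. By Lemma \ref{lm.local}, the latter converges to the V-P solution with data $g_0$ as $\lambda\to\infty$.

Call a solution \emph{radial} if it is invariant under the simultaneous action of $O(n)$ on $x$ and $v$. For a radial V-P solution, $z=0$ is a characteristic. Along it, the matrices $A=\partial_yX$ and $B=\partial_wX$ (with $\delta=0$) are scalar, and they solve
\begin{equation}\label{eq.jacobi}
\ddot u=q(t)u,\qquad q(t)=\frac\mu n\rho(t,0),
\end{equation}
with $A(0)=\dot B(0)=1$ and $\dot A(0)=B(0)=0$. Along any characteristic, since the flow is symplectic,
\begin{equation}\label{eq.inverse}
(D\Phi_t^{-1})\circ\Phi_t=\begin{pmatrix}\dot B^T&-B^T\\-\dot A^T&A^T\end{pmatrix}.
\end{equation}

\subsection{Norm Inflation}

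In this subsection $Y$ denotes a field in the energy under consideration, modified or not, and $Y^i$ is the one corresponding to $Z^i$.

\begin{lemma}\label{lm.tracer}
Let $N\geq1$ and $\epsilon>0$. Let $f\geq0$ be a smooth solution on $[0,t]$. Suppose that $|z_0|<1$, $f_0(z_0)>0$, and $|Y\Phi_t^{-1}|>\Lambda$ at $\Phi_t(z_0)$. Then there is a smooth solution $f'\geq0$ on $[0,t]$ with $\cE_N[f'_0]\leq\cE_N[f_0]+C\epsilon$ whose energy at time $t$ is at least $\epsilon\Lambda^N/4$.
\end{lemma}

\begin{proof}
Choose a unit vector $\xi\in\R^{2n}$ and a small ball $\B\subset\B(0,1)$ about $z_0$ such that $\inf_\B f_0>0$ and $\psi=\xi\cdot\Phi_t^{-1}$ satisfies $Y\psi>\Lambda$ on $\Phi_t(\B)$. Take $0\leq\chi\in C_c^\infty(\B)$ with $\int\chi=1$, and set
$$f_{0,k}=f_0+\epsilon k^{-N}\chi\cos(k\xi\cdot z).$$
For large $k$ these data are non-negative and satisfy the required bound. By Lemma \ref{lm.local}, the flows and their inverses converge in $C^N_{\rm loc}$, and the coefficients $\varphi_k$ converge in $C^{N-1}_{\rm loc}$. Let $\cos^{(N)}$ be the $N$-th derivative of the cosine. Uniformly on a fixed compact set containing all the supports,
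$$\big((Y_k)^Nf_k\big)\circ\Phi_{k,t}=\big((Y)^Nf\big)\circ\Phi_t+\epsilon\chi\,\big((Y\psi)\circ\Phi_t\big)^N\cos^{(N)}(k\xi\cdot z)+o(1).$$
Integrate against $\cos^{(N)}(k\xi\cdot z)$. The Riemann-Lebesgue lemma gives $\liminf\|(Y_k)^Nf_k(t)\|_{L^1}\geq\epsilon\Lambda^N/2$.
\end{proof}

\begin{lemma}\label{lm.unbounded}
Let $g\geq0$ be a global, radial, smooth V-P solution with $g_0>0$ on $\{|z|\leq1\}$. Suppose that $n=3$ and the fields are unmodified, or that $n=2$ and they are modified. Then $|\nabla_x\Phi_t^{-1}|+\sum_i|Y^i\Phi_t^{-1}|$ is unbounded on $\{(t,\Phi_t(z)):t\geq0,\ |z|\leq1\}$.
\end{lemma}

\begin{proof}
Suppose that it is bounded; constants may now depend on $g$. By \eqref{eq.inverse}, $\dot A$ and $\dot B$ are bounded for $|z|\leq1$. Hence $|\nabla_v\Phi_t^{-1}|\lesssim1+t$ on the image of this ball. Since $\Phi_t^{-1}(0)=0$, it follows that $|\Phi_t^{-1}(0,v)|\leq1$ for $|v|\leq c/(1+t)$. Therefore
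$$\mu q(t)=\frac1n\int g_0(\Phi_t^{-1}(0,v))\dd v\gtrsim(1+t)^{-n}.$$
At the origin $Y^i=\kappa(t)\partial_{x^i}+\partial_{v^i}$, where $\kappa=t$ if $n=3$, and $\kappa=t-\int_0^ts^2q(s)\dd s$ if $n=2$. By \eqref{eq.inverse}, for $u\in\{A,B\}$ both $\dot u$ and $J_u=u-\kappa\dot u$ are bounded. Since $J_A\dot B-J_B\dot A=1$, the functions $\dot A$ and $\dot B$ cannot both tend to zero.

Let $n=3$. Then $(u/t)'=-J_u/t^2$, so $u/t$ and $\dot u$ have a common limit. This limit is non-zero for one choice of $u$. For that choice, $\dot J_u=-tqu$ eventually has a fixed sign and size $\gtrsim1/t$, contradicting the boundedness of $J_u$.

Let $n=2$ and $\mu=1$. Then $B\geq t$ and $\ddot B\gtrsim t(1+t)^{-2}$, so $\dot B$ is unbounded, a contradiction.

Let $n=2$ and $\mu=-1$. Then $\kappa\geq t$ and
$$\ddot u=-|q|\kappa\,(\dot u+J_u/\kappa),\qquad J_u/\kappa\to0,\qquad\int_1^\infty|q|\kappa=\infty.$$
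This forces $\dot u\to0$ for both choices of $u$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(i)]
Fix $\Lambda$. We first find a smooth V-P solution $g\geq0$, a time $t$, a point $z_0$ with $g_0(z_0)>0$, and $Y\in\{\partial_{x^i},Y^i\}$, such that $|Y\Phi_t^{-1}|>\Lambda$ at $\Phi_t(z_0)$.

If $N<n$, start from a radial solution with $g_0(0)>0$. By \eqref{eq.jacobi}, $\dot A\neq0$ at the origin for small positive times. The scaling \eqref{eq.scaling} with $b=1$ multiplies $\dot A$ by $a$, and we take $a$ large.

The only other cases are V-Y with $N=n=3$ and the unmodified energy, and V-Y with $N=n=2$ and the modified energy. There we use Lemma \ref{lm.unbounded}, with $\cE_N[g_0]$ as small as we wish. The solution $g$ is global by Theorem \ref{thm.low} or Section \ref{sec.red}.

For these fields $Y$, the quantity $Y\Phi_t^{-1}$ is invariant under $g\mapsto g_\lambda$. So for large $\lambda$ the solution of the given system with data $(g_0)_\lambda$ satisfies the hypotheses of Lemma \ref{lm.tracer} at $z_0/\lambda$. By \eqref{eq.lambda}, we can arrange that its initial energy is at most $\epsilon/2$. Apply Lemma \ref{lm.tracer} with $\epsilon/(2C)$ in place of $\epsilon$. Since $\Lambda$ was arbitrary, the claim follows.
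\end{proof}

\subsection{Failure of the Dispersive Estimate for \texorpdfstring{$n\neq3$}{n Different from 3}}

For $n\geq4$ we use three clouds. The first focuses the second, which then acts as a strong lens and refocuses the third. The next lemma adds one cloud to a given solution.

\begin{lemma}\label{lm.insert}
Let $n\geq3$, let $f$ be a radial smooth V-P solution on $[0,T]$, and let $A,B$ be as in \eqref{eq.jacobi}. Let $\chi\geq0$ be a smooth function of $|z|$ supported in the unit ball, with $c_\chi=\int\chi(0,v)\dd v>0$. Consider either
$$g_0=R\chi(x,Rv),\ \ (u,\bar u)=(A,B),\qquad\text{or}\qquad g_0=R\chi(Rx,v),\ \ (u,\bar u)=(B,A).$$
For large $R$ and $\lambda\geq\lambda(R)$, the V-P solution $f'$ with data $f_0+(g_0)_\lambda$ exists on $[0,T]$, and
$$\rho(f')(t,0)\geq\rho(f)(t,0)+\tfrac12c_\chi R\,\ell(t)^{-n},\qquad\ell=(R^2u^2+\bar u^2)^{1/2}.$$
\end{lemma}

\begin{proof}
Write $E[g]=K*\rho(g)$. Let $g$ solve the Vlasov equation with force $q(t)x+E[g]$ and data $g_0$. The linear term does not affect the local theory. Introduce coordinates $(\xi,\xi')$ by
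$$x=u\xi+R^{-1}\bar u\xi',\qquad v=\dot u\xi+R^{-1}\dot{\bar u}\xi',$$
and write $g=R\tilde g(t,\xi,\xi')$. Then $\tilde g(0)=\chi$, and the characteristics satisfy $|(\dot\xi,\dot\xi')|=\ell|E[g]|$. The density $\rho(g)(t,x)$ is $R\ell^{-n}$ times the integral of $\tilde g$ over the $n$-plane $u\xi+R^{-1}\bar u\xi'=x$.

As long as $\tilde g$ is supported in $\B(0,2)$, the density is $O(R\ell^{-n})$ and supported in $\{|x|\leq2\ell/R\}$. So $|E[g]|=O(\ell^{1-n})$, and the characteristics move by $O(\int_0^T\ell^{2-n})$. Now $\ell$ is bounded below uniformly in $R\geq1$, and tends to infinity away from the finitely many zeros of $u$. The displacement thus tends to zero as $R\to\infty$. For large $R$ the solution $g$ therefore exists on $[0,T]$, and $\tilde g\to\chi$ uniformly. In particular $\rho(g)(t,0)\geq\frac34c_\chi R\ell^{-n}$.

Fix such an $R$. Write $f'=f^1+(g^1)_\lambda$, where the two summands are transported by the flow of $f'$ and have data $f_0$ and $(g_0)_\lambda$. The forces acting on $f^1$ and $g^1$ are, respectively,
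$$E[f^1](x)+\lambda^{-1}E[g^1](\lambda x),\qquad E[g^1](x)+\lambda E[f^1](x/\lambda).$$
By radial symmetry, the last term is $\mu x/n$ times the mean of $\rho(f^1)$ over $\B(0,|x|/\lambda)$. Let $\Delta=\|f^1-f\|_{L^\infty}+\|g^1-g\|_{L^\infty}$. While the supports of $f^1$ and $g^1$ stay in a fixed large ball, these forces differ there by $O(\Delta+\lambda^{-1})$ from those acting on $f$ and $g$. As in Lemma \ref{lm.local}, Gronwall's lemma gives $\Delta=O(\lambda^{-1})$ and keeps the supports in the ball up to time $T$. Hence $\rho(f')(t,0)\to\rho(f)(t,0)+\rho(g)(t,0)$ uniformly as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(ii)]
Write $\|g\|_*=\|\nabla_x^{n-2}\nabla_v^2g\|_{L^1}$. This norm, the $L^1_xL^\infty_v$ norm and the density at the origin are invariant under $g\mapsto g_\lambda$. For $n\geq4$ it therefore suffices to treat V-P. The two clouds of Lemma \ref{lm.insert} satisfy
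$$\|R\chi(x,Rv)\|_*=R^{3-n}\|\chi\|_*,\qquad\|R\chi(Rx,v)\|_*=R^{-1}\|\chi\|_*,$$
and the second has norm $O(R^{1-n})$ in $L^1_xL^\infty_v$.

Start from a small global radial solution $f\geq0$ with $f_0(0)>0$ and $\|f_0\|_*\leq\epsilon/3$. Since $q\leq0$ and $q(0)<0$, the function $A$ is concave and strictly decreasing while it is positive. So it has a zero $t_1>0$. Put $T=2t_1$ and add a cloud of the first type. The new coefficient $q_1\leq0$ in \eqref{eq.jacobi} satisfies $|q_1|\geq c\,c_\chi R$ for $|t-t_1|\leq1/R$, where $c>0$ depends only on $f$. Choose $c_\chi$ large and then $R$ large. Since $n\geq4$, the added cloud has $\|\cdot\|_*\leq\epsilon/3$, while for $\psi=\sin(\pi t/T)$,
$$\int_0^T(\dot\psi^2+q_1\psi^2)\dd t<0.$$
Let $B_1$ solve $\ddot B_1=q_1B_1$, $B_1(0)=0$, $\dot B_1(0)=1$. If it were positive on $(0,T]$, this integral would equal $\int_0^T(\dot\psi-\psi\dot B_1/B_1)^2\geq0$. Hence $B_1(t_2)=0$ for some $t_2\in(0,T]$.

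Keep this solution fixed and add a cloud of the second type, with a new parameter $R\to\infty$. Its norms in $\|\cdot\|_*$ and $L^1_xL^\infty_v$ tend to zero, whereas the density at $(t_2,0)$ is $\gtrsim R$. This proves the claim for $n\geq4$.

For V-Y with $n=2$ and $\mu=-1$, the quantity
$$\iint|v|^2f\dd x\dd v-\iint|G_1(x-y)|\rho(x)\rho(y)\dd x\dd y$$
is conserved. Take $f_0=(g_0)_\lambda$ with $0\leq g_0\in C_c^\infty$, $g_0\neq0$ and $\|g_0\|_*\leq\epsilon$. Initially the first term is $O(\lambda^{-4})$, and the second is $\gtrsim\lambda^{-4}\log\lambda$. So the conserved quantity is negative for large $\lambda$. As the second term is at most $\|G_1\|_{L^1}\|f_0\|_{L^1}\|\rho(t)\|_{L^\infty}$, the density of this global solution does not tend to zero. It remains to take $t$ large.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Ada} D. R. Adams, {\it A note on Choquet integrals with respect to Hausdorff capacity,} Function Spaces and Applications, Lecture Notes in Math. 1302, Springer, 1988, 115--124.

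\bibitem{Alv} A. Alvino, {\it Sulla diseguaglianza di Sobolev in spazi di Lorentz,} Boll. Un. Mat. Ital. A (5) 14 (1977), 148--156.

\bibitem{BD} C. Bardos, P. Degond, {\it Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 101--118.

\bibitem{Big} L. Bigorgne, {\it Homeomorphic modified wave operators for the Vlasov-Poisson system,} arXiv:2606.06488, 2026.

\bibitem{BVR} L. Bigorgne, R. Velozo Ruiz, {\it Late-time asymptotics of small data solutions for the Vlasov-Poisson system,} Nonlinearity 39 (2026), 045007.

\bibitem{CP} F. Castella, B. Perthame, {\it Estimations de Strichartz pour les \'equations de transport cin\'etique,} C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996), 535--540.

\bibitem{CHL} S.-H. Choi, S.-Y. Ha, H. Lee, {\it Dispersion estimates for the two-dimensional Vlasov-Yukawa system with small data,} J. Differential Equations 250 (2011), 515--550.

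\bibitem{CK} S.-H. Choi, S. Kwon, {\it Modified scattering for the Vlasov-Poisson system,} Nonlinearity 29 (2016), 2755--2774.

\bibitem{Duan} X. Duan, {\it Sharp decay estimates for the Vlasov-Poisson and Vlasov-Yukawa systems with small data,} Kinet. Relat. Models 15 (2022), 119--146; arXiv:1904.06176.

\bibitem{FOPW} P. Flynn, Z. Ouyang, B. Pausader, K. Widmayer, {\it Scattering map for the Vlasov-Poisson system,} Peking Math. J. 6 (2023), 365--392.

\bibitem{Gla} R. T. Glassey, {\it The Cauchy problem in kinetic theory,} SIAM, Philadelphia, 1996.

\bibitem{Gus} W. Gustin, {\it Boxing inequalities,} J. Math. Mech. 9 (1960), 229--239.

\bibitem{HW} L. I. Hedberg, T. H. Wolff, {\it Thin sets in nonlinear potential theory,} Ann. Inst. Fourier 33 (1983), no. 4, 161--187.

\bibitem{Hor} E. Horst, {\it On the classical solutions of the initial value problem for the unmodified non-linear Vlasov equation I,} Math. Methods Appl. Sci. 3 (1981), 229--248.

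\bibitem{HRV} H. J. Hwang, A. Rendall, J. J. L. Vel\'azquez, {\it Optimal gradient estimates and asymptotic behaviour for the Vlasov-Poisson system with small initial data,} Arch. Ration. Mech. Anal. 200 (2011), 313--360.

\bibitem{IRW} M. Iacobelli, S. Rossi, K. Widmayer, {\it On the stability of vacuum in the screened Vlasov-Poisson equation,} arXiv:2410.17978, 2024.

\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang, K. Widmayer, {\it On the asymptotic behavior of solutions to the Vlasov-Poisson system,} Int. Math. Res. Not. (2022), 8865--8889.

\bibitem{JT} I.-J. Jeong, S. Tae, {\it Low regularity Sobolev well-posedness for Vlasov-Poisson,} arXiv:2510.02112, 2025.

\bibitem{Ngu} Q.-H. Nguyen, {\it Local well-posedness for Vlasov-Poisson with $L^{d+}$ initial density and fractional velocity regularity,} arXiv:2607.24400, 2026.

\bibitem{ON} R. O'Neil, {\it Convolution operators and $L(p,q)$ spaces,} Duke Math. J. 30 (1963), 129--142.

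\bibitem{RS} I. Rodnianski, W. Schlag, {\it Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials,} Invent. Math. 155 (2004), 451--513.

\bibitem{Sch} J. Schaeffer, {\it An improved small data theorem for the Vlasov-Poisson system,} Commun. Math. Sci. 19 (2021), 721--736.

\bibitem{Smu} J. Smulevici, {\it Small data solutions of the Vlasov-Poisson system and the vector field method,} Ann. PDE 2 (2016), Art. 11.

\end{thebibliography}
\end{document}
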